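\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathsf T}
\title[A Short Proof of Codimension Reduction]{A Short Proof of Codimension Reduction for Minimal Submanifolds with Flat Normal Bundle in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
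\begin{document}

\begin{abstract}
Let $M^n$, $n\ge3$, be a complete connected minimal submanifold of a unit sphere with flat normal bundle. Li and Xu showed that if the squared norm of the second fundamental form is at most $2n$, then $M$ lies in a great $\Sph^{n+1}$ or covers a minimal product of three spheres. We give a short proof of this theorem and of its companion for $S+\lambda_2$. Our test function involves only the two largest eigenvalues of the Gram matrix of the shape operators, so in every codimension the algebra reduces to a computation with $2\times2$ matrices. Noncompact submanifolds are treated by radial barriers, without passing to limits of immersions.
\end{abstract}

\maketitle

\section{Introduction}

Let $x:M^n\to\Sph^{n+q}$ be a minimal immersion into the unit sphere, and let $S$ be the squared norm of its second fundamental form. For closed $M$, Simons \cite{Simons1968} found the first gap in the values of $S$, at $n/(2-\frac1q)$. The submanifolds attaining this value were determined by Chern--do Carmo--Kobayashi \cite{CDK1970} and, for $q=1$, by Lawson \cite{Lawson1969}. Magliaro--Mari--Roing--Savas-Halilaj \cite{MMRS2024} later replaced closedness by completeness. For hypersurfaces with constant $S$, the next value after $n$ is expected to be $2n$. This part of the Chern conjecture has been studied since the work of Peng--Terng \cite{PT1983}.

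In higher codimension, Ge--Li--Zhang considered closed minimal submanifolds with flat normal bundle. They classified those with $S\le n$ in \cite{GLZNormal2026}, and obtained a second gap for constant $S$ in \cite{GLZFlat2026}. The following example shows that new submanifolds appear at $S=2n$.

\begin{example}
If $n_1,n_2,n_3\ge1$ and $n_1+n_2+n_3=n$, then
\begin{equation}\label{eq:product}
 \Sph^{n_1}\Bigl(\sqrt{\tfrac{n_1}{n}}\Bigr)\times
 \Sph^{n_2}\Bigl(\sqrt{\tfrac{n_2}{n}}\Bigr)\times
 \Sph^{n_3}\Bigl(\sqrt{\tfrac{n_3}{n}}\Bigr)\subset\Sph^{n+2}
\end{equation}
is minimal, has flat normal bundle and $S\equiv2n$, and lies in no great $\Sph^{n+1}$.
\end{example}

Li--Xu proved that up to $S=2n$ there is nothing else apart from hypersurfaces.

\begin{thmA}[Li--Xu \cite{LX2026}]\label{thm:A}
Let $M^n$ be complete and connected, and let $x:M^n\to\Sph^{n+q}$, with $n\ge3$ and $q\ge2$, be a minimal immersion whose normal bundle is flat. Suppose that $S\le2n$. Then either
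\begin{enumerate}[label=\textup{(\roman*)}]
\item $x(M)$ lies in a totally geodesic $\Sph^{n+1}$, or
\item $S\equiv2n$, the second fundamental form is parallel, and $x$ is a Riemannian covering of a submanifold congruent to \eqref{eq:product}.
\end{enumerate}
\end{thmA}

This theorem transfers gap theorems from hypersurfaces to higher codimension; see \cite{LX2026,LXXZ2026}. It has a companion for the quantity $S+\lambda_2$ introduced by Lu \cite{Lu2011}, where $\lambda_1\ge\dots\ge\lambda_q\ge0$ are the eigenvalues of the Gram matrix $\G$ of the shape operators, so that $S=\lambda_1+\dots+\lambda_q$.

\begin{thmA}[Li--Xu \cite{LX2026}]\label{thm:B}
If the bound $S\le 2n$ in Theorem~\ref{thm:A} is replaced by $S+\lambda_2\le2n+\frac{2n}{3n-2}$, then $x(M)$ lies in a totally geodesic $\Sph^{n+1}$.
\end{thmA}

In this paper we give a short proof of both theorems. They follow from the next statement, in which $\lambda_3,\dots,\lambda_q$ do not appear.

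\begin{theorem}\label{thm:two}
Let $M^n$ be complete and connected, and let $x:M^n\to\Sph^{n+q}$, with $n\ge3$ and $q\ge2$, be a minimal immersion whose normal bundle is flat.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_1+\lambda_2\le2n$, then $\lambda_2\equiv0$ or $\lambda_1\equiv\lambda_2\equiv n$.
\item If $\lambda_1+\frac{3n+2}{3n-2}\lambda_2\le2n+\frac{2n}{3n-2}$, then $\lambda_2\equiv0$.
\end{enumerate}
\end{theorem}

The proofs in \cite{LX2026} apply the maximum principle to $E=2\sum_{\alpha<\beta}\lambda_\alpha\lambda_\beta$ and to $E/S^p$, where $p=\frac2{3n}$. These functions involve all the shape operators, and controlling their gradient terms takes a long series of weighted inequalities for symmetric matrices of arbitrary size. We use instead
\[
 f=\frac{\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^p}.
\]
This function need not be smooth. However, at each point where it is positive, it is touched from below by the same expression formed from just \emph{two} parallel normal fields. A lower barrier is all that the maximum principle needs, so only $2\times2$ matrices occur. The zeroth order term in the resulting inequality also controls both $2n-\lambda_1-\lambda_2$ and $(\lambda_1-\lambda_2)^2$. For this reason $f$ settles the noncompact case as well, and the second auxiliary function, the compactness theorem for immersions and the volume comparison used in \cite{LX2026} are not needed.

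\begin{remark}
Several ideas are taken from \cite{LX2026}. When $q=2$ we have $2f=E/S^p$, and the exponent $p$ is the one found there. Our matrix inequality is a two-column version of the estimates in \cite[Sections~3 and~4]{LX2026} and uses the same orthogonal projection. The plan of playing a positive supersolution against almost nonnegative Ricci curvature also comes from that paper, and Lemmas~\ref{lem:reduction} and~\ref{lem:product} are standard arguments that appear there in a similar form. What is new is the reduction to two normal directions and the use of one inequality for all cases. No result of \cite{LX2026} is assumed.
\end{remark}

Section~\ref{sec:prelim} fixes notation and records the basic identities. The matrix inequality is proved in Section~\ref{sec:matrix}. Section~\ref{sec:estimates} contains the differential inequality for $f$ and the tools for noncompact manifolds. The theorems are proved in Section~\ref{sec:proofs}.

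\section{Preliminaries and auxiliary identities}\label{sec:prelim}

Throughout, $x:M^n\to\Sph^{n+q}\subset\R^{n+q+1}$ is a minimal immersion with flat normal bundle and second fundamental form $A$. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm.

By flatness, every orthonormal basis of a normal space extends locally to a \emph{parallel} orthonormal normal frame $\nu_1,\dots,\nu_q$. Let $A^\alpha$ be the shape operators of such a frame, and let $\G_{\alpha\beta}=\langle A^\alpha,A^\beta\rangle$. The $A^\alpha$ are trace-free, and they commute by the Ricci equation. By the Codazzi equation, the components $A^\alpha_{ij;k}$ of $\nabla A^\alpha$ in an orthonormal tangent frame are symmetric in $i,j,k$. In particular, $A^\alpha$ is divergence-free. As all commutators vanish, the identity of Simons \cite{Simons1968} takes the form
\begin{equation}\label{eq:simons}
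 \Delta A^\alpha=nA^\alpha-\sum_{\beta}\G_{\alpha\beta}A^\beta,
 \qquad
 \frac12\Delta S=|\nabla A|^2+\sum_\alpha\lambda_\alpha(n-\lambda_\alpha).
\end{equation}

The first identity below is due to Ge--Li--Zhang \cite[Lemma~3.1]{GLZFlat2026}.

\begin{lemma}
We have
\begin{equation}\label{eq:symmetry}
 \langle A^\alpha,\nabla_kA^\beta\rangle=\langle A^\beta,\nabla_kA^\alpha\rangle
\end{equation}
and
\begin{equation}\label{eq:ricci}
 \Ric\ge\frac{n-1}{n}(n-\lambda_1).
\end{equation}
\end{lemma}

\begin{proof}
The divergence of $A^\alpha A^\beta$ has components
$\sum_{i,j}(A^\alpha_{ij}A^\beta_{jk})_{;i}=\sum_{i,j}A^\alpha_{ij}A^\beta_{ij;k}$.
Since $A^\alpha A^\beta=A^\beta A^\alpha$, this gives \eqref{eq:symmetry}.

Let $e_1,\dots,e_n$ diagonalize all shape operators at a point. By the Gauss equation, $\Ric$ is diagonal with entries $n-1-|A(e_k,e_k)|^2$. Fix $k$, and choose $\nu_1$ so that $A(e_k,e_k)$ is a multiple of it. Since $A^1$ is trace-free,
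$|A(e_k,e_k)|^2=(A^1_{kk})^2\le\frac{n-1}{n}|A^1|^2\le\frac{n-1}{n}\lambda_1$.
\end{proof}

We set $p=\frac2{3n}$ and $\sigma=\lambda_1+\lambda_2$. Where $\sigma>0$, let
\[
 \delta=\frac{\lambda_1-\lambda_2}{\sigma},\qquad
 f=\frac{\lambda_1\lambda_2}{\sigma^p}=\frac14\sigma^{2-p}(1-\delta^2),\qquad
 Z=\sum_{\alpha=1}^2\Bigl(1-\frac{p\lambda_\alpha}{\sigma}\Bigr)(n-\lambda_\alpha).
\]
Where $\sigma=0$, let $f=\delta=0$. Then $f$ is a continuous function of $(\lambda_1,\lambda_2)$. From
$(\lambda_1^2+\lambda_2^2)/\sigma=\frac\sigma2(1+\delta^2)=\lambda_1-\lambda_2+2\lambda_2^2/\sigma$
we get two expressions for $Z$:
\begin{align}
 Z&=(2-p)\Bigl(n-\frac\sigma2\Bigr)+\frac p2\,\sigma\delta^2,\label{eq:Za}\\
 Z&=(1-p)\Bigl(2n+\frac{2n}{3n-2}-\lambda_1-\frac{3n+2}{3n-2}\lambda_2\Bigr)+\frac{2p\lambda_2^2}{\sigma}.\label{eq:Zb}
\end{align}
Thus $Z\ge0$ under either hypothesis of Theorem~\ref{thm:two}.

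\section{A weighted matrix inequality}\label{sec:matrix}

Fix $0<\tau\le\frac12$. Let $\Lambda=\diag(t_1,t_2)$ with $t_1,t_2\ge\tau$ and $t_1+t_2=1$, and put $W=I_2-p\Lambda=\diag(w_1,w_2)$. Then $w_1+w_2=2-p$ and $0<w_\alpha<1$.

\begin{lemma}\label{lem:matrix}
Let $U$ and $X$ be real $n\times2$ matrices such that $U^\T U=I_2$, each column of $X$ has sum zero, and $F=U^\T X$ is symmetric. For $1\le k\le n$, put
\[
 Q=\sum_{\alpha=1}^2w_\alpha\Bigl(3\sum_{i=1}^nX_{i\alpha}^2-2X_{k\alpha}^2\Bigr)-2|F|^2+2p\bigl(\tr\Lambda F\bigr)^2.
\]
Then $Q\ge-C(\tr WF)^2$ for a constant $C=C(n,\tau)\ge0$.
\end{lemma}

\begin{proof}
By homogeneity we may take $|X|=1$, and then the admissible triples $(\Lambda,U,X)$ form a compact set. It suffices to show that $Q>0$ whenever $\tr WF=0$. Indeed, $-Q/(\tr WF)^2$ is then continuous, hence bounded, on the compact subset $\{Q\le0\}$.

So let $\tr WF=0$, and write
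\[
 F=\begin{pmatrix}w_2s&t\\ t&-w_1s\end{pmatrix},\qquad \rho=-\det F=t^2+w_1w_2s^2\ge0.
\]
Multiplying out gives $FWF=\rho\diag(w_2,w_1)$. Moreover $|F|^2=(\tr F)^2+2\rho$ and $\tr F=p\tr\Lambda F$, so
\begin{equation}\label{eq:F}
 -2|F|^2+2p(\tr\Lambda F)^2=-4\rho+2p(1-p)(\tr\Lambda F)^2\ge-4\rho.
\end{equation}

Put $Y=XW^{1/2}$ and $w=\max\{w_1,w_2\}$. Projecting onto the columns of $U$, we write $Y=UFW^{1/2}+P$ with $U^\T P=0$. Therefore
\[
 |Y|^2=\tr(FWF)+|P|^2=(2-p)\rho+|P|^2,\qquad
 \|Y\|^2\le\|FWF\|+|P|^2=w\rho+|P|^2.
\]
The columns of $Y$ have sum zero, so its $k$-th row is $\xi^\T Y$, where $\xi_i=\delta_{ik}-\frac1n$ and $|\xi|^2=1-\frac1n$. Hence $\sum_\alpha w_\alpha X_{k\alpha}^2\le(1-\frac1n)\|Y\|^2$. Using \eqref{eq:F} and $3(2-p)-4=2(1-\frac1n)$, we obtain
\[
 Q\ge3|Y|^2-2\Bigl(1-\frac1n\Bigr)\|Y\|^2-4\rho
 \ge2\Bigl(1-\frac1n\Bigr)(1-w)\rho+|P|^2.
\]
The right-hand side is positive, because $w<1$ and $(2-p)\rho+|P|^2=|Y|^2>0$.
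\end{proof}

\section{Differential inequalities and a Liouville lemma}\label{sec:estimates}

Following Calabi \cite{Calabi1958}, we say that a continuous function $v$ satisfies $\Delta v\le b$ at $y$ \emph{in the barrier sense} if there is a smooth function $\tilde v\ge v$ near $y$ with $\tilde v(y)=v(y)$ and $\Delta\tilde v(y)\le b$. The inequality $\Delta v\ge b$ means $\Delta(-v)\le-b$. The next lemma is the main step.

\begin{lemma}\label{lem:key}
For each $0<\tau\le\frac12$ there is $N=N(n,\tau)\ge1$ such that, at every point where $\lambda_2\ge\tau\sigma>0$,
\[
 \Delta(f^N)\ge2NZf^N\quad\text{in the barrier sense.}
\]
\end{lemma}

\begin{proof}
Let $o$ be such a point. Choose a parallel normal frame near $o$ with $\G(o)=\diag(\lambda_1,\dots,\lambda_q)$. Let $\G'$ be the upper left $2\times2$ block of $\G$, and put
\[
 \tilde f=\frac{\det\G'}{(\tr\G')^p}.
\]
This function is smooth and positive near $o$, and $\tilde f(o)=f(o)$. By Cauchy's interlacing theorem, the eigenvalues $\mu_1\ge\mu_2$ of $\G'$ satisfy $\mu_1\le\lambda_1$ and $\mu_2\le\lambda_2$. Since $st/(s+t)^p$ increases in each of $s,t>0$, we have $\tilde f\le f$ near $o$.

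From now on $\alpha,\beta\in\{1,2\}$, and $\lambda_\alpha$, $\sigma$, $Z$ denote the values at $o$. Put
\[
 B^\alpha=A^\alpha/\sqrt{\lambda_\alpha},\qquad
 \gamma=\bigl(\langle B^\alpha,B^\beta\rangle\bigr),\qquad
 \Lambda=\sigma^{-1}\diag(\lambda_1,\lambda_2),\qquad W=I_2-p\Lambda.
\]
Then $\log\tilde f=\log\det\gamma-p\log\tr(\Lambda\gamma)+\text{const}$. Choose an orthonormal basis of $T_oM$ that diagonalizes $B^1$ and $B^2$. By \eqref{eq:symmetry}, the matrices $F_k=(\langle B^\alpha,\nabla_kB^\beta\rangle)$ are symmetric. Together with \eqref{eq:simons}, this gives at $o$
\[
 \gamma=I_2,\qquad\nabla_k\gamma=2F_k,\qquad
 \tfrac12\Delta\gamma_{\alpha\alpha}=n-\lambda_\alpha+|\nabla B^\alpha|^2.
\]
Since $\Delta\log\det\gamma=\tr\Delta\gamma-\sum_k|\nabla_k\gamma|^2$ at $o$, we find there
\begin{align*}
 \tfrac12\nabla_k\log\tilde f&=\tr WF_k,\\
 \tfrac12\Delta\log\tilde f&=Z+\sum_\alpha w_\alpha|\nabla B^\alpha|^2-2\sum_k|F_k|^2+2p\sum_k(\tr\Lambda F_k)^2.
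\end{align*}
Discarding the components with three distinct indices and using the Codazzi equation, we have
\[
 |\nabla B^\alpha|^2\ge\sum_k\Bigl(3\sum_i(B^\alpha_{ii;k})^2-2(B^\alpha_{kk;k})^2\Bigr).
\]
For each $k$, the matrices $U_{i\alpha}=B^\alpha_{ii}$ and $X_{i\alpha}=B^\alpha_{ii;k}$ satisfy the hypotheses of Lemma~\ref{lem:matrix}, with $F=F_k$. Summing over $k$ gives
\[
 \Delta\log\tilde f\ge2Z-\tfrac C2|\nabla\log\tilde f|^2\quad\text{at }o.
\]
With $N=\max\{1,C/2\}$ we conclude that, at $o$,
\[
 \Delta(\tilde f^N)=N\tilde f^N\bigl(\Delta\log\tilde f+N|\nabla\log\tilde f|^2\bigr)\ge2NZ\tilde f^N.\qedhere
\]
\end{proof}

The rest of this section is needed only to deal with noncompact $M$. We first recall the standard gradient bound, with a proof by the method of Cheng--Yau \cite{CY1975}. It uses the Omori--Yau principle \cite{Omori1967,Yau1975}: if $M$ is complete with Ricci curvature bounded below and $h\in C^2(M)$ is bounded below, then along some sequence of points $h\to\inf h$, $|\nabla h|\to0$ and $\liminf\Delta h\ge0$.

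\begin{lemma}\label{lem:gradient}
If $M$ is complete and $S$ is bounded, then $|\nabla A|$ is bounded. Consequently, the $\lambda_\alpha$ are Lipschitz functions on $M$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants depending on $n$, $q$ and $\sup S$. The Gauss equation gives $|\Rm|\le C$ and $|\nabla\Rm|\le C|\nabla A|$, and \eqref{eq:simons} gives $|\nabla\Delta A|\le C|\nabla A|$. Commuting derivatives, we get $|\Delta\nabla A|\le C|\nabla A|$. The function $u=\sqrt{1+|\nabla A|^2}$ satisfies $|\nabla u|\le|\nabla^2A|$, and hence $\Delta u\ge-Cu$. Also $\Delta S\ge2u^2-C$ by \eqref{eq:simons}. Thus $\Delta(u+S)\ge(u+S)^2-C$, and $h=(u+S)^{-1/2}\in(0,1]$ satisfies
\[
 h\Delta h\le-\tfrac12+Ch^4+3|\nabla h|^2.
\]
The Omori--Yau principle yields $\inf h>0$, so $|\nabla A|$ is bounded. Then $|\nabla\G|$ is bounded too, and the ordered eigenvalues of $\G$ are Lipschitz.
\end{proof}

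For $\kappa>0$ and a function $\varphi$ of one variable $r$, put
\[
 L_\kappa\varphi=\varphi''+(n-1)\Bigl(\kappa+\frac1r\Bigr)\varphi'.
\]
If $\varphi$ is a smooth function of $r^2$, this extends continuously to $r=0$ with value $n\varphi''(0)$.

\begin{lemma}[Calabi \cite{Calabi1958}]\label{lem:calabi}
Let $M$ be complete and $r=d(o,\cdot)$. Suppose that $v-\varphi(r)$ has a local minimum at $y$, that $\Delta v\le b$ at $y$ in the barrier sense, and that $\Ric\ge-(n-1)\kappa^2$ on $\{r\le r(y)\}$. If $y\ne o$, assume that $\varphi$ is smooth and nonincreasing near $r(y)$. If $y=o$, assume that $\varphi$ is a smooth function of $r^2$. Then $L_\kappa\varphi(r(y))\le b$.
\end{lemma}

\begin{proof}
Let $\tilde v$ be the barrier at $y$. If $y=o$, then $b\ge\Delta\tilde v(o)\ge n\varphi''(0)$. Otherwise, let $o_s$ be the point at small distance $s>0$ from $o$ on a minimizing geodesic to $y$. The function $r_s=s+d(o_s,\cdot)$ is smooth near $y$, and $r_s\ge r$ with equality at $y$. So $\tilde v-\varphi(r_s)$ has a local minimum at $y$, and $b\ge\varphi''+\varphi'\Delta r_s$ there. The Laplacian comparison theorem gives $\Delta r_s(y)\le(n-1)(\kappa+\frac1{r(y)-s})$. Now let $s\to0$.
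\end{proof}

The proof of the following Liouville lemma combines Hopf's barrier with a pointwise form of Cheng's eigenvalue estimate \cite{Cheng1975}.

\begin{lemma}\label{lem:liouville}
Let $M^n$ be complete and connected, and let $v:M\to[0,1]$ be uniformly continuous with $\inf v=0$. Suppose that $\Ric\ge-(n-1)\sqrt v$ on $M$ and that, for some constant $c>0$, $\Delta v\le-cv$ on $\{v<\frac12\}$ in the barrier sense. Then $v\equiv0$.
\end{lemma}

\begin{proof}
We first claim that for all $0<\varepsilon<\frac12$ and $R>0$ there is $\varepsilon'>0$ such that
\begin{equation}\label{eq:harnack}
 v(o)\ge\varepsilon\ \text{ and }\ d(o,z)<R\quad\Longrightarrow\quad v(z)\ge\varepsilon'.
\end{equation}
Let $r=d(o,\cdot)$. By uniform continuity, $v\ge\varepsilon/2$ on $\{r\le s\}$ for some $s>0$ independent of $o$. Take $K>(n-1)(1+\frac1s)$ and $\varphi(r)=\frac\varepsilon2(e^{-Kr}-e^{-2KR})$, so that $L_1\varphi>0$ for $r\ge s$. If $v-\varphi(r)$ were negative somewhere, it would attain a negative minimum at a point with $s<r<2R$. There $v<\frac12$, so $\Delta v\le0$, contrary to Lemma~\ref{lem:calabi}. Thus $v\ge\varphi(r)$, and \eqref{eq:harnack} holds with $\varepsilon'=\varphi(R)$.

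Suppose that $v\not\equiv0$. Then $v>0$ everywhere by \eqref{eq:harnack}. Let $R>2$ and $\varepsilon=R^{-4}$. Since $\inf v=0$, there is a point $z$ with $v(z)<\varepsilon'$. By \eqref{eq:harnack}, $v<\varepsilon$ on the ball $B_R(z)$, so $\Ric\ge-(n-1)R^{-2}$ there.

Now let $r=d(z,\cdot)$, $t=r/R$ and $h=1-t^2$. The function $v/h^2$ attains a minimum $m>0$ at some $y\in B_R(z)$. Thus $\varphi(r)=mh^2$ touches $v$ from below at $y$. On $B_R(z)$ we have
\[
 \frac{R^2}{m}L_{1/R}\varphi=8t^2-4h-4(n-1)(1+t)h\ge8-8(n+1)h\ge-2(n+1)^2h^2.
\]
Lemma~\ref{lem:calabi} therefore gives $-2(n+1)^2R^{-2}v(y)\le-cv(y)$. As $v(y)>0$, this is false for large $R$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In both cases $\sigma\le3n$. Hence $S$ and $f$ are bounded, and $\Ric\ge-2(n-1)$ by \eqref{eq:ricci}. Assume that $\lambda_2\not\equiv0$, so that $f^*=\sup f>0$. Since $f\le\lambda_2\sigma^{1-p}\le3n\lambda_2$, on the set $\{f>f^*/2\}$ we have
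\begin{equation}\label{eq:lower}
 \lambda_2>\frac{f^*}{6n}\ge\tau\sigma,\qquad\text{where }\tau=\frac{f^*}{18n^2}.
\end{equation}
Take $N$ from Lemma~\ref{lem:key} and put
\[
 v=1-(f/f^*)^N.
\]
Then $0\le v\le1$, $\inf v=0$, and $\{v<\frac12\}\subset\{f>f^*/2\}$. Since $Z\ge0$, Lemma~\ref{lem:key} gives, in the barrier sense,
\begin{equation}\label{eq:v}
 \Delta v\le-2NZ(1-v)\le-Z\quad\text{on }\{v<\tfrac12\}.
\end{equation}

Let $r$ be the distance from a fixed point. For $\varepsilon>0$, let $y_\varepsilon$ be a minimum point of $v+\varepsilon\sqrt{1+r^2}$. Then $v(y_\varepsilon)\to0$ as $\varepsilon\to0$. The function $\varphi=-\varepsilon\sqrt{1+r^2}$ satisfies $L_2\varphi\ge-3n\varepsilon$, so \eqref{eq:v} and Lemma~\ref{lem:calabi} give $Z(y_\varepsilon)\le3n\varepsilon$ for small $\varepsilon$. Thus
\begin{equation}\label{eq:sequence}
 f(y_\varepsilon)\to f^*,\qquad Z(y_\varepsilon)\to0.
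\end{equation}

In case (b), $Z\ge2p\lambda_2^2/\sigma$ by \eqref{eq:Zb}, so \eqref{eq:sequence} contradicts \eqref{eq:lower}. This proves (b).

In case (a), both terms in \eqref{eq:Za} are nonnegative, so $\sigma\to2n$ and $\delta\to0$ along $y_\varepsilon$. Hence $f^*=\frac14(2n)^{2-p}$. With $\theta=\sigma/2n\in[0,1]$, we then have
\begin{equation}\label{eq:ratio}
 f/f^*=\theta^{2-p}(1-\delta^2),\qquad Z=n(2-p)(1-\theta)+\tfrac23\theta\delta^2.
\end{equation}
We check the hypotheses of Lemma~\ref{lem:liouville}. First, $v$ is a continuous function of $(\lambda_1,\lambda_2)$ on a compact set, so it is uniformly continuous on $M$ by Lemma~\ref{lem:gradient}. Second, $\delta^2\le1-f/f^*\le v$. Hence $\lambda_1=n\theta(1+\delta)\le n(1+\sqrt v)$, and \eqref{eq:ricci} gives $\Ric\ge-(n-1)\sqrt v$. Third, on $\{v<\frac12\}$ we have $\theta\ge f/f^*>\frac12$, so Bernoulli's inequality yields
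\[
 \frac vN\le1-\frac f{f^*}\le(2-p)(1-\theta)+\delta^2\le3Z.
\]
By \eqref{eq:v}, $\Delta v\le-v/(3N)$ on this set. Lemma~\ref{lem:liouville} now gives $v\equiv0$. By \eqref{eq:ratio}, $\theta\equiv1$ and $\delta\equiv0$, that is, $\lambda_1\equiv\lambda_2\equiv n$.
\end{proof}

It remains to interpret the two alternatives geometrically. The arguments are classical; compare Erbacher \cite{Erbacher1971}, Yano--Ishihara \cite{YI1971} and \cite[Section~5]{LX2026}. We write $D$ for the Euclidean derivative and regard tangent and normal vectors as vectors in $\R^{n+q+1}$.

\begin{lemma}\label{lem:reduction}
If $M$ is connected and $\lambda_2\equiv0$, then $x(M)$ lies in a totally geodesic $\Sph^{n+1}$.
\end{lemma}

\begin{proof}
We first find a connected open set $\Omega\ne\emptyset$ and a parallel unit normal field $\nu$ on it such that $A$ takes values in $\R\nu$. If $S\equiv0$, any local parallel unit normal field will do. Otherwise, on a small ball $\Omega\subset\{S>0\}$ the values of $A$ span a smooth line bundle, so $A=B\nu$ with $|\nu|=1$ and $|B|^2=S$. For a normal vector $\xi\perp\nu$, the $\xi$-component of $A$ is zero and that of $\nabla_kA$ is $\langle\nabla^\perp_k\nu,\xi\rangle B$. The identity \eqref{eq:symmetry} is tensorial, and it gives $S\langle\nabla^\perp_k\nu,\xi\rangle=0$. So $\nu$ is parallel.

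By the Gauss and Weingarten formulas, the bundle $V=\R x\oplus T\Omega\oplus\R\nu$ is preserved by $D$. It is therefore a fixed subspace of dimension $n+2$. For $e\perp V$, the function $u=\langle x,e\rangle$ vanishes on $\Omega$ and solves $\Delta u+nu=0$ on $M$. By the unique continuation theorem \cite{Aronszajn1957}, a solution of this equation on a connected manifold that vanishes on a nonempty open set is identically zero. Hence $x(M)\subset V$.
\end{proof}

\begin{lemma}\label{lem:product}
If $M$ is complete and connected, $\nabla A\equiv0$ and $S\equiv2n$, then $x$ is a Riemannian covering of a submanifold congruent to \eqref{eq:product}.
\end{lemma}

\begin{proof}
On the universal cover there is a global parallel normal frame, and its shape operators are parallel and commute. Their joint eigenbundles $H_1,\dots,H_m$, of ranks $n_1,\dots,n_m$, are parallel. There are parallel normal fields $\eta_a$ with $A(X,Y)=\langle X,Y\rangle\eta_a$ for $Y\in H_a$. For $a\ne b$, a plane spanned by vectors in $H_a$ and $H_b$ has zero curvature, so $\langle\eta_a,\eta_b\rangle=-1$ by the Gauss equation. Minimality means $\sum_bn_b\eta_b=0$, and hence $n_a|\eta_a|^2=n-n_a$. Summing over $a$ gives $S=(m-1)n$, so $m=3$.

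Put $x_a=\frac{n_a}{n}(x-\eta_a)$. These vectors are mutually orthogonal, $|x_a|^2=\frac{n_a}n$, and $x=x_1+x_2+x_3$. Let $X_a$ be the $H_a$-component of a tangent vector $X$, and let $Y$ be a section of $H_a$. Then
\[
 D_Xx_a=X_a,\qquad D_XY=\nabla_XY-\tfrac{n}{n_a}\langle X,Y\rangle x_a.
\]
So the spaces $V_a=H_a\oplus\R x_a$ are fixed and mutually orthogonal, with $\dim V_a=n_a+1$. Thus $x$ maps $M$ into the product of the spheres of radius $\sqrt{n_a/n}$ in the $V_a$. This product is connected and has dimension $n$, so $x$ is a local isometry into it. Since $M$ is complete, $x$ is a Riemannian covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\lambda_1+\lambda_2\le S\le2n$, Theorem~\ref{thm:two}(a) applies. If $\lambda_2\equiv0$, then (i) holds by Lemma~\ref{lem:reduction}. If $\lambda_1\equiv\lambda_2\equiv n$, then $S\equiv2n$ and the other eigenvalues vanish. The second identity in \eqref{eq:simons} gives $\nabla A\equiv0$, and (ii) holds by Lemma~\ref{lem:product}.
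\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $\lambda_1+\frac{3n+2}{3n-2}\lambda_2\le S+\frac4{3n-2}\lambda_2\le S+\lambda_2$. Hence $\lambda_2\equiv0$ by Theorem~\ref{thm:two}(b), and Lemma~\ref{lem:reduction} applies.
\end{proof}

\begin{remark}
The last proof uses only $S+\frac4{3n-2}\lambda_2\le2n+\frac{2n}{3n-2}$, so it also recovers the refinement in the closing remark of \cite{LX2026}.
\end{remark}

\end{document}
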